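\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}

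\begin{document}

\title[Subfields of the compositum]{On the Galois extensions contained in a compositum of extensions of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field, and let $k^{(d)}$ be the compositum of its extensions of degree at most $d$. We determine which Galois extensions of $k$ lie in $k^{(d)}$ for some $d$. The answer depends only on the Galois group: its finite quotients must have bounded socle length and chief factors of bounded order. For instance, every nilpotent extension of finite exponent lies in some $k^{(d)}$. We prove this over all fields of finite virtual cohomological dimension, hence over all finitely generated fields. For the same fields we obtain a weak form of the Kernel Unipotent Conjecture of Min\'a\v{c} and T\^an, and in a range depending on the prime we obtain it with no hypothesis on the dimension. The proofs use homological stability and \'etale descent in algebraic $K$-theory.
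\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field, and fix an algebraic closure in which all of its extensions are taken. For $d\geq 1$ put
\[
k^{[d]} = k(\beta \mid [k(\beta):k]=d), \qquad k^{(d)} = k(\beta \mid [k(\beta):k]\leq d).
\]
These fields were studied by Bombieri and Zannier \cite{BZ} and by Gal and Grizzard \cite{GG}. For a number field we have $k^{[d]}\subseteq k^{(d)}\subseteq k^{[d!]}$, so as $d$ varies the two families have the same subfields. Our aim is to say what these subfields are. The answer uses the following notion.

\begin{definition}\label{typedef}
A finite group $G$ has \emph{type $(m,\ell)$} if it has normal subgroups $1=G_0\leq \dots\leq G_\ell=G$ such that each $G_t/G_{t-1}$ is generated by minimal normal subgroups of $G/G_{t-1}$ of order at most $m$. A profinite group has type $(m,\ell)$ if all its finite quotients do.
\end{definition}

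In other words, the chief factors have order at most $m$ and the socle series has length at most $\ell$. We write $\cd$ for cohomological dimension.

\begin{theorem}\label{main}
Let $k$ be a field with $\cd k(\sqrt{-1})\leq D<\infty$, and let $L/k$ be a Galois extension with group $G$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L\subseteq k^{(d)}$ for some $d$;
\item[(b)] there is a finite group $S$ such that every finite quotient of $G$ is a quotient of a subgroup of a power of $S$;
\item[(c)] $G$ has type $(m,\ell)$ for some $m$ and $\ell$.
\end{enumerate}
If \textup{(c)} holds, then $d$ can be chosen in terms of $m$, $\ell$, $D$ and the characteristic of $k$ alone.
\end{theorem}

The hypothesis on $k$ holds for every finitely generated field. It holds for number fields with $D=2$, so a single $d=d(m,\ell)$ serves for all of them \cite[Ch.~II, \S4]{Serre}.

\begin{corollary}\label{nilp}
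Let $k$ be as in Theorem \ref{main}. A pronilpotent extension of $k$ lies in some $k^{(d)}$ if and only if its Galois group is nilpotent and has finite exponent.
\end{corollary}

Checcoli \cite{Checcoli} showed that a Galois extension of a number field has uniformly bounded local degrees exactly when its group has finite exponent, and that for abelian extensions this is equivalent to lying in some $k^{(d)}$. For nonabelian extensions it is not, by an example of Checcoli and Zannier \cite{CZ}. Theorem \ref{main} supplies the missing condition. The substance of the theorem is that (c) implies (a). The difficulty is that generators of small degree cannot in general be found inside $L$. Checcoli exhibited this with extraspecial groups, and Gal and Grizzard \cite{GG} showed that it occurs in $k^{(d)}$ for every $d\geq 4$. One has to enlarge $L$, which amounts to solving an embedding problem \cite[\S3]{GG}, and the obvious embedding problems can be obstructed.

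Theorem \ref{main} also gives a purely Galois theoretic form to the question of Bombieri and Zannier whether $k^{(d)}$ has the Northcott property (see \cite{Kala} for its status). That question is the same as asking for the Northcott property of every Galois extension whose group satisfies (c). We do not settle it here.

Our second result concerns $p$-extensions. Suppose that $k$ contains a primitive $p$th root of unity, and let $G$ be the Galois group of its maximal $p$-extension. The $n$th Zassenhaus subgroup $G_{(n)}$ consists of the $g\in G$ with $g-1\in I^n$, where $I$ is the augmentation ideal of $\FF_p[[G]]$. Let $U_N$ be the group of upper unitriangular $N\times N$ matrices over $\FF_p$. The Kernel Unipotent Conjecture of Min\'a\v{c} and T\^an \cite{MT} states that $G_{(n)}$ is the intersection of the kernels of all continuous homomorphisms $G\to U_n$. The case $n=3$ follows from the Merkurjev--Suslin theorem, by work of Villegas, Min\'a\v{c}--Spira \cite{MS} and Efrat--Min\'a\v{c} \cite{EM1,EM2}; these are the closest precedents for our results. For all $n$ the conjecture was proved when $G$ is free \cite{Efrat} and for odd rigid fields \cite{MT}. We prove that $G_{(n)}$ contains the corresponding intersection once the matrices are allowed to be larger.

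\begin{theorem}\label{unip}
Let $k$ and $G$ be as in the preceding paragraph, and suppose that either
\begin{enumerate}
\item[(a)] $\cd_p k(\sqrt{-1})\leq D<\infty$, or
\item[(b)] $n\leq p$.
\end{enumerate}
Then there is an integer $N$, depending only on $n$, $p$, the characteristic, and in case \textup{(a)} on $D$, such that
\[
\bigcap_{\rho\colon G\to U_N}\ker\rho\ \subseteq\ G_{(n)}.
\]
\end{theorem}

No such statement holds for arbitrary pro-$p$ groups. For odd $p$ and $n=3$, the product of all the extraspecial groups of exponent $p$ is a counterexample.

Our proofs use compactness and give no explicit value of $d$ or $N$. We do not know whether Theorem \ref{main} holds over every field.

The plan of the paper is as follows. Section \ref{groupsec} contains the group theory, which replaces groups of type $(m,\ell)$ by linear representations. In Section \ref{galsec} we reduce Theorem \ref{main} and part (a) of Theorem \ref{unip} to one vanishing statement in Galois cohomology, Proposition \ref{key}. In Section \ref{Ksec} we show that the mod $p$ $K$-theory of a separable closure can be computed from extensions of bounded degree. In Section \ref{descsec} we deduce Proposition \ref{key} by \'etale descent. Finally, Section \ref{arbsec} treats part (b) of Theorem \ref{unip}.

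\section{Preliminaries on group theory}\label{groupsec}

We will often have a direct system $(A_c)_{c\geq1}$ of abelian groups attached to each member of some class of groups or fields. We call the system \emph{null} on that class if for every $c$ there is a $c'$, the same for all members, such that $A_c\to A_{c'}$ is zero. Subsystems, quotients and extensions of null systems are null. A quantity is \emph{bounded} if it is bounded in terms of the numerical parameters in play, independently of the group or field.

The property of having type $(m,\ell)$ passes to quotients, since the image of a minimal normal subgroup is minimal normal or trivial.

\begin{lemma}\label{necessary}
If $|S|=s$, then every subgroup $G$ of a finite power of $S$ has type $(s,s)$.
\end{lemma}

\begin{proof}
Let $S_j$ be the projections of $G$. Take a chief series $1=S_{j,0}\leq\dots\leq S_{j,s}=S_j$ of each, allowing repetitions, and put $G_t=G\cap\prod_j S_{j,t}$. Then $B=G_t/G_{t-1}$ embeds $G$-equivariantly in $\prod_j S_{j,t}/S_{j,t-1}$, and no factor of this product has a proper nontrivial $G$-stable subgroup. Choose a minimal set of factors in whose product $B$ still embeds. By minimality $B$ meets each of these factors nontrivially, so it contains each of them. Thus $B$ is their product, and they are minimal normal in $G/G_{t-1}$.
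\end{proof}

Fix a prime $p$. A finite-dimensional $\FF_p G$-module has \emph{level at most $c$} if it has a filtration of length at most $c$ whose quotients are direct sums of simple modules of dimension at most $c$. This property passes to direct sums, subquotients and duals. Extensions, tensor products, and restrictions to subgroups of modules of bounded level again have bounded level.

Let $G$ act by left translation on the space $\FF_p^G$ of functions on $G$, and let $R_c(G)$ be the largest submodule of level at most $c$. If $M$ has level at most $c$, then its matrix coefficients $x\mapsto\lambda(xu)$ lie in $R_c(G)$, and $M$ embeds in a power of $R_c(G)$. We also have $R_c(G)R_{c'}(G)\subseteq R_{c''}(G)$ with $c''$ bounded, and $R_c(G)^B=R_c(G/B)$ for normal subgroups $B$.

Fix $m$. A \emph{layer} of $G$ is a direct product $B=\prod_j B_j$ of minimal normal subgroups of $G$ of order at most $m$, which are either (i) all abelian of order prime to $p$, (ii) all $p$-groups, or (iii) all nonabelian. Let $\mcG_0$ consist of the trivial group, and let $\mcG_r$ be the class of finite groups $G$ with a (possibly trivial) layer $B$ such that $G/B\in\mcG_{r-1}$. Every group of type $(m,\ell)$ lies in $\mcG_{3\ell}$.

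\begin{proposition}\label{acyclic}
Fix $r\geq 1$.
\begin{enumerate}
\item[(a)] Let $B=\prod_j B_j$ be a layer of $G$ of kind \textup{(ii)} or \textup{(iii)}, with $G/B\in\mcG_{r-1}$. There are maps $\rho_j\colon G\to B_j$ with $\rho_j(bx)=b_j\rho_j(x)$ for $b\in B$, and a bounded $c$, such that $f\circ\rho_j\in R_c(G)$ for every function $f\colon B_j\to\FF_p$.
\item[(b)] For each $a\geq1$, the system $H^a(G,R_c(G))$ is null on $\mcG_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$, noting that (b) is trivial for $\mcG_0$. Put $Q=G/B$.

(a) In kind (iii), $B_j$ embeds in $\overline G=G/C_G(B_j)$, which has order at most $m!$, and the other factors of $B$ map trivially. Choose representatives $t$ for the cosets $B_jt$ in $\overline G$, and define $\rho_j$ by $\overline x=\rho_j(x)t$. Each $f\circ\rho_j$ factors through $\overline G$, so it has bounded level.

In kind (ii), $B_j$ is a simple $Q$-module, and it embeds in a power of $R_m(Q)$. By (b) for $Q$, the class in $H^2(Q,B_j)$ of the extension $G/\prod_{i\neq j}B_i$ dies in a module $W\supseteq B_j$ of bounded level. This means that there is a crossed homomorphism $\delta\colon G\to W$ with $\delta(b)=b_j$ for $b\in B$. Let $\rho_j$ be $\delta$ followed by any linear projection $W\to B_j$. Then $\rho_j(bx)=b_j+\rho_j(x)$. Linear functions of $\rho_j$ are matrix coefficients of the extension of $\FF_p$ by $W$ defined by $\delta$, and every function on $B_j$ is a polynomial of bounded degree in linear ones.

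(b) Consider the spectral sequence $H^a(Q,H^b(B,R_c(G)))\Rightarrow H^{a+b}(G,R_c(G))$. The terms with $b=0$ and $a\geq1$ are null by induction. It is therefore enough to show that $H^b(B,R_c(G))$ is null for $b\geq1$. This is clear in kind (i), so suppose $B$ has kind (ii) or (iii). Let $J_n\subseteq\FF_p^B$ be spanned by the functions that depend on at most $n$ coordinates.

We claim that $H^b(B,J_n)\to H^b(B,J_{n+1})$ is zero. Let $C_j$ be the standard cochain complex of $B_j$ with coefficients in $\FF_p^{B_j}$, and let $C_j'$ be the subcomplex with coefficients in the constants. The cohomology of $C_j$ is $\FF_p$, in degree $0$. Hence there is a homotopy $h_j$ from the identity of $C_j$ to a projection $\pi_j$ onto $\FF_p\subseteq C_j'$. The cohomology of $J_n$ is computed by the subcomplex of $\bigotimes_j C_j$ spanned by the tensors having at most $n$ factors outside the $C_j'$. The homotopy
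\[
\sum_j \pm\,\pi_1\otimes\dots\otimes\pi_{j-1}\otimes h_j\otimes1\otimes\dots\otimes1
\]
joins the identity to $\bigotimes_j\pi_j$ and raises $n$ by at most one. This proves the claim.

Next let $W$ be a simple $B$-module of bounded dimension. There is a set $T$ of boundedly many indices such that $B_j$ acts trivially on $W$ for $j\notin T$. Indeed, in kind (ii) we can take $T$ empty, and in kind (iii) the image of $B$ in $\GL(W)$ is a product of some of its simple factors. Write $B=B_T\times B'$, and define $J_n'$ for $B'$ as above. The inclusion $W\otimes J_n\subseteq W\otimes J_{n+|T|+1}$ factors through
\[
W\otimes\FF_p^{B_T}\otimes J_n'\longrightarrow W\otimes\FF_p^{B_T}\otimes J_{n+1}'.
\]
Since $W\otimes\FF_p^{B_T}$ is free over $B_T$, the claim for $B'$ shows that this map is zero on $H^b(B,-)$. So the system $(H^b(B,W\otimes J_n))_n$ is null. By passing to direct sums and extensions, the same holds for all $W$ of bounded level.

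Take $W=R_c(G)$. Then $H^b(B,W)\to H^b(B,W\otimes J_n)$ is zero for a bounded $n$. With $\rho=(\rho_j)_j\colon G\to B$, part (a) shows that $f\otimes\phi\mapsto f\cdot(\phi\circ\rho)$ is a $B$-map $W\otimes J_n\to R_{c'}(G)$, with $c'$ bounded. It extends the inclusion of $R_c(G)$, which is therefore zero on $H^b(B,-)$.
\end{proof}

\begin{corollary}\label{faithful}
Given $m$ and $\ell$, there is a $c$ with the following property. If $G$ is a finite group of type $(m,\ell)$ and $1\neq g\in G$, then for some prime $p\leq m$ the element $g$ acts nontrivially on an $\FF_pG$-module of level at most $c$.
\end{corollary}

\begin{proof}
Let $t$ be least with $g\in G_t$. Write $G_t/G_{t-1}$ as a direct product of minimal normal subgroups of $G/G_{t-1}$, and let $B$ be one in which $g$ has a nontrivial component. After dividing by $G_{t-1}$ and by the other factors, we may assume $g\in B$. For a prime $p$ dividing $|B|$, the group $B$ is a layer of kind (ii) or (iii), and $G/B\in\mcG_{3\ell}$. By Proposition \ref{acyclic}(a), $g$ moves some function in $R_c(G)$.
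\end{proof}

\section{Galois theory and a vanishing statement}\label{galsec}

Fix a prime $p$. Let $\mcC$ be either the class of all finite groups or the class of finite $p$-groups. The first choice will give Theorem \ref{main}, and the second Theorem \ref{unip}. Let $k^s$ be the separable closure of $k$ and $\Gamma=\Gal(k^s/k)$. Let $\mcL_d=\mcL_d(k)$ be the set, ordered by inclusion, of Galois extensions of $k$ of degree at most $d$ with group in $\mcC$. We write $k\langle d\rangle$ for their compositum.

For $K\in\mcL_d$, let $O_K$ be the ring of $\FF_p$-valued functions on $\Gal(K/k)$, viewed as functions on $\Gamma$. Form the simplicial $\Gamma$-module with $q$-simplices
\[
\bigoplus_{K_0\subseteq\dots\subseteq K_q\ \text{in}\ \mcL_d}O_{K_0},
\]
whose faces omit one field, the zeroth face using the inclusion $O_{K_0}\subseteq O_{K_1}$. Let $P_d$ be its normalized chain complex, in which only strictly increasing chains occur. It has length at most $\log_2d$, and
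\[
\Pb_d:=H_0(P_d)=\colim_{K\in\mcL_d}O_K .
\]
Evaluation at $1\in\Gamma$ gives a linear map $\epsilon\colon\Pb_d\to\FF_p$. We say that an extension $M/k$ \emph{splits} a $\Gamma$-module if $\Gal(k^s/M)$ acts trivially on it. Thus $k\langle d\rangle$ splits $\Pb_d$.

The next lemma is a form of the known fact that Frobenius kills the higher homotopy of a simplicial commutative $\FF_p$-algebra (see \cite[\S11]{BS}).

\begin{lemma}\label{boolean}
For $q\geq1$, the map $H_q(P_d)\to H_q(P_{d^p})$ is zero.
\end{lemma}

\begin{proof}
The union over $d$ of our simplicial modules is a simplicial commutative ring, with product
\[
(f;K_0,\dots,K_q)(f';K_0',\dots,K_q')=(ff';K_0K_0',\dots,K_qK_q').
\]
Stages $d$ and $e$ multiply into stage $de$. The identity $x^p=x$ holds on the displayed generators, hence everywhere. Represent a class in $H_q(P_d)$ by a simplex $z$ all of whose faces vanish. Then $s_0z\cdot(s_1z)^{p-1}$ lies in stage $d^p$. Its face of index $1$ is $z^p=z$, and its other faces vanish.
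\end{proof}

We can now state the main technical result. It is proved in Section \ref{descsec}.

\begin{proposition}\label{key}
Fix $p$, $D$ and a prime field $\FF$. There is a finite extension $k_0$ of $\FF$ such that the system $H^1(\Gamma,\Pb_d)$ is null on the class of fields $k\supseteq k_0$ with $\cd_pk\leq D$. If the characteristic is not $p$, we may take $k_0$ to be a Galois $p$-extension of $\FF(\mu_p)$, containing $\sqrt{-1}$ if $p=2$.
\end{proposition}

\begin{corollary}\label{modules}
For every $c$ there is a $d$ with the following property. Let $k$ be as in Proposition \ref{key}, and let $A$ be a $\Gamma$-module of level at most $c$ on which $\Gamma$ acts through a group in $\mcC$. Then $k\langle d\rangle$ splits $A$.
\end{corollary}

\begin{proof}
Let $W$ be a composition factor of $A$. It is split by a field $F\in\mcL_s$, where $s=|\GL_c(\FF_p)|$. We first show that $\Ext^1_\Gamma(W,\Pb_d)=H^1(\Gamma,W^*\otimes\Pb_d)$ is null. Let $\Pb_d^F$ be the colimit of the $O_K$ over those $K\in\mcL_d$ that contain $F$. There are maps $\Pb_d^F\to\Pb_d\to\Pb_{sd}^F$, the second given by $K\mapsto KF$, and their composites in either order are transition maps. So we may replace $\Pb_d$ by $\Pb_d^F$. For $K\supseteq F$, sending a $W^*$-valued function $f$ to $x\mapsto x^{-1}f(x)$ gives an isomorphism $W^*\otimes O_K\cong O_K^{\dim W}$, natural in $K$. The assertion now follows from Proposition \ref{key}.

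We next show that, for a bounded $d$, every linear form $\lambda$ on $A$ is $\epsilon\circ f$ for some $\Gamma$-map $f\colon A\to\Pb_d$. For $A=W$ we take $f(w)=(x\mapsto\lambda(x^{-1}w))\in O_F$, and for a semisimple $A$ we add such maps. In general, let $A'$ be the largest proper term of the filtration of $A$, so that $A/A'$ is semisimple. By induction on the length of the filtration, $\lambda|_{A'}=\epsilon\circ f'$ for some $f'\colon A'\to\Pb_d$. The obstruction to extending $f'$ lies in $\Ext^1_\Gamma(A/A',\Pb_d)$. So $f'$ extends to $f\colon A\to\Pb_{d'}$, with $d'$ bounded. The form $\lambda-\epsilon\circ f$ factors through $A/A'$, and we correct $f$ using the semisimple case.

Finally, if $\sigma\in\Gamma$ fixes $k\langle d\rangle$, then $\lambda(\sigma a)=\epsilon(\sigma f(a))=\lambda(a)$ for all $\lambda$ and $a$. Hence $\sigma$ acts trivially on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
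A finite Galois subextension of $k^{(d)}$ lies in the compositum of the splitting fields of finitely many separable polynomials of degree at most $d$. So (a) implies (b), with $S$ the symmetric group of degree $d$. By Lemma \ref{necessary}, (b) implies (c).

Assume (c). As our bound will be uniform, we may suppose $L/k$ finite. By Corollary \ref{faithful}, it is enough to show that an $\FF_pG$-module $A$ of bounded level, with $p\leq m$, is split by $k^{(d)}$ for a bounded $d$. Let $\mcC$ be the class of all finite groups. The field $k'=kk_0$ has bounded degree over $k$ and satisfies $\cd_pk'\leq D$, and $A$ has bounded level over $k'$. By Corollary \ref{modules} it is split by $k'\langle d\rangle$ for a bounded $d$, and this field lies in $k^{(d[k':k])}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
Minimal normal subgroups of a finite nilpotent group are central of prime order. So a nilpotent group of type $(m,\ell)$ has class at most $\ell$ and exponent dividing $(m!)^\ell$. Conversely, a finite group of class $c$ and exponent $e$ has a central series of length at most $ce$ with elementary abelian factors, so it has type $(e,ce)$.
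\end{proof}

\begin{proof}[Proof of Theorem \ref{unip}, case \textup{(a)}]
An element lies in $G_{(n)}$ if it acts trivially on every finite $\FF_p[[G]]$-module $A$ with $I^nA=0$. Such modules have level at most $n$. Let $\mcC$ be the class of $p$-groups and put $k'=kk_0$, a Galois $p$-extension of $k$ of bounded degree. By Corollary \ref{modules}, all these modules are split by $k'\langle d\rangle$ for a bounded $d$. The Galois closure over $k$ of a field in $\mcL_d(k')$ is a $p$-extension of degree at most some bounded $N$. Its group embeds in $U_N$ by the regular representation. Hence an element killed by every $G\to U_N$ fixes $k'\langle d\rangle$.
\end{proof}

\section{$K$-theory in bounded degree}\label{Ksec}

In this section all fields contain $\FF(\mu_p)$, where $\FF$ is a fixed prime field of characteristic different from $p$. We work in the $\infty$-category of spectra \cite{HA}, so limits and colimits are derived, and we regard abelian groups and chain complexes as spectra. A spectrum is \emph{$n$-connective} if its homotopy vanishes in degrees below $n$. We write $\Sph$ for the sphere spectrum and $ku$ for connective complex $K$-theory. For a field $F$, let $\KK(F)$ be its $K$-theory spectrum, and let $\HH(F,\mcF)$ be the hypercohomology spectrum of an \'etale sheaf $\mcF$, so that $\pi_{-a}\HH(F,\FF_p)=H^a(F,\FF_p)$.

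We use the following known results; see \cite[Chs.~IV and VI]{Weibel} for background.

\begin{enumerate}
\item[(K1)] (Quillen; van der Kallen \cite{vdK}.) There is a natural homology isomorphism $B\GL(F)\to\Omega^\infty\tau_{\geq1}\KK(F)$. For each $n$ there is an $N$ such that $\GL_N(F)\to\GL(F)$ is an isomorphism on homology in degrees at most $n$, for all fields $F$.
\item[(K2)] (Suslin \cite{Sus1,Sus2}.) If $F$ is separably closed, then $\KK(F)$ and $ku$ have equivalent $p$-completions. An inclusion of separably closed fields induces an equivalence on $\KK/p$.
\item[(K3)] (The motivic filtration \cite{Levine} and the norm residue theorem \cite{Voe}.) The ring $H^*(F,\FF_p)$ is generated in degree one. The spectrum $\KK(F)/p$ has a natural decreasing filtration $\Fil^j$, $j\geq0$, with $\Fil^j$ being $j$-connective and $\gr^j=\Sigma^{2j}\tau_{\geq-j}\HH(F,\mu_p^{\otimes j})$. For $r$ prime to $p$, the Adams operation $\psi^r$ is a natural filtered endomorphism acting on $\gr^j$ as $r^j$ \cite[App.~B]{ElM}.
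\item[(K4)] (Quillen--Lichtenbaum; \cite{RO}, \cite[Thms.~1.2 and 1.3]{CM}.) Let $\mcF$ be the \'etale sheafification of $\KK/p$. If $\cd_pF\leq D$, then the homotopy of the fiber of $\KK(F)/p\to\lim_n\HH(F,\tau_{\leq n}\mcF)$ vanishes above a degree depending only on $D$.
\end{enumerate}

Call a field \emph{$p$-closed} if each of its elements is a $p$th power. By (K3), such a field has no mod $p$ cohomology in positive degrees, and it has the same $\KK/p$ as its separable closure. So (K2) holds for $p$-closed fields. In particular, for these fields the groups $H_q(\GL(F),\FF_p)\cong H_q(BU,\FF_p)$ are finite, and inclusions induce isomorphisms on them. The union $\tilde k$ of the fields $k\langle d\rangle$ is $p$-closed. It contains the maximal $p$-extension $F_0$ of $\FF(\mu_p)$, which is also $p$-closed. Any finite subset of $F_0$ lies in a member of $\mcL_d(k)$, with $d$ independent of $k$.

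For a functor $\Phi$ from $\mcL_d$ to spectra, $\colim\Phi$ is filtered by skeleta $\sk_d^q\Phi$, with
\begin{equation}\label{skeleta}
\sk_d^q\Phi/\sk_d^{q-1}\Phi=\bigoplus_{K_0\subsetneq\dots\subsetneq K_q\ \text{in}\ \mcL_d}\Sigma^q\Phi(K_0).
\end{equation}
This vanishes for $q>\log_2d$. Given a sequence of fields $k_1,k_2,\dots$ and such a functor $\Phi$ for each of them, we put
\[
\Lambda(\Phi)=\colim_d\ \prod_i\ \colim_{K\in\mcL_d(k_i)}\Phi(K).
\]
The point of this definition is that a system $A_d(k)$ is null on a class of fields if and only if $\colim_d\prod_iA_d(k_i)=0$ for every sequence in the class.

The functor $\Lambda$ is exact and preserves $n$-connectivity. It follows, by comparison with finite skeleta of $M$, that
\begin{equation}\label{tensor}
\Lambda(\Phi)\otimes M\simeq\Lambda(\Phi\otimes M)
\end{equation}
if $\Phi$ is connective and $M$ is bounded below with finitely many cells in each dimension. Since $\mcL_d$ has a least element, $\Lambda(\Phi)=\prod_i\Phi(k_i)$ when $\Phi$ is constant.

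\begin{proposition}\label{Kbounded}
For every sequence of fields $k_i$, the natural map $\Lambda(\KK/p)\to\prod_i\KK(\tilde k_i)/p$ is an equivalence.
\end{proposition}

We first prove the analogous statement for group homology, by the method of acyclic carriers. Fix $n$ and $r$, take $N$ as in (K1), and let $\mcB(F)$ be the bar complex of $\GL_N(F)^r$ with coefficients in $\FF_p$. In degree $q$ it has a basis consisting of the $q$-tuples of group elements.

\begin{lemma}\label{bar}
The map $\Lambda(\mcB)\to\prod_i\mcB(\tilde k_i)$ is an isomorphism on homology in degrees less than $n$.
\end{lemma}

\begin{proof}
Let $V=\bigoplus_{q\leq n}H_q(\mcB(F_0))$, a finite complex with zero differential. Choose representing cycles to get a map $V\to\mcB(F_0)$. For a $p$-closed field $F\supseteq F_0$, let $Z(F)$ be the cone of $V\to\mcB(F)$. By (K1), (K2) and the K\"unneth formula, $Z(F)$ is acyclic in degrees at most $n$. We give it the basis formed by the tuples and a fixed basis of $V$.

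Let $\mcB_d\subseteq\mcB(\tilde k)$ be spanned by the tuples all of whose entries lie in a single member of $\mcL_d$. In each degree, the functor $\mcB$ on $\mcL_d$ is a direct sum of corepresentable functors, one for each such tuple, corepresented by its least field of definition in $\mcL_d$. Hence $\colim_{\mcL_d}\mcB\simeq\mcB_d$. For $d$ larger than a constant, $V$ maps into $\mcB_d$. Let $Z_d\subseteq Z(\tilde k)$ be the cone.

We claim that for all $d$ and $t$ there is an $e$, independent of $k$, such that every cycle in $Z_d$ of degree at most $n$ with at most $t$ terms is the boundary of a chain in $Z_e$ with at most $e$ terms. If not, then for each $e$ there is a field $k_e$ and a cycle $z_e$ for which this fails. Take a nonprincipal ultraproduct of the fields $\tilde k_e$. Let $F$ be its subfield of classes of sequences $(x_e)$ for which there is an $s$ with each $x_e$ in a member of $\mcL_s(k_e)$. Then $F\supseteq F_0$. Also $F$ is $p$-closed, because a $p$th root of such an $x_e$ lies in a member of $\mcL_{sp^s}(k_e)$.

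The $z_e$ have boundedly many terms, and $\FF_p$ and $V$ are finite, so they define a chain $z\in Z(F)$. An identity between chains with boundedly many terms depends only on the coefficients and on a pattern of equalities between matrices. It therefore holds in $Z(F)$ if and only if it holds for almost all $e$. So $z$ is a cycle, and $z=\partial u$ for some $u\in Z(F)$. Lifting the finitely many terms of $u$ gives chains $u_e\in Z_s$, with $s$ and the number of terms independent of $e$, such that $\partial u_e=z_e$ for almost all $e$. This is a contradiction, and the claim follows.

Now fix $d$. By induction on the degree $q\leq n$, we choose for each basis element $\sigma$ of $Z_d$ a chain $h(\sigma)$ with
\[
\partial h(\sigma)=\sigma-h(\partial\sigma),
\]
having boundedly many terms and lying in $Z_e$ for a bounded $e$. The claim allows this, since the right side is a cycle of the same kind. Thus $H_q(Z_d)$ is null for $q\leq n$. It follows that $\prod_iV\to\Lambda(\mcB)$ is an isomorphism on homology in degrees less than $n$. The same is true of its composite with $\Lambda(\mcB)\to\prod_i\mcB(\tilde k_i)$, which proves the lemma.
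\end{proof}

\begin{proof}[Proof of Proposition \ref{Kbounded}]
Call a functor $\Phi$ from fields to connective spectra \emph{good} if $\Lambda(\Phi)\to\prod_i\Phi(\tilde k_i)$ is an equivalence. Both sides are exact and preserve connectivity. So good functors are closed under finite colimits, and a functor receiving arbitrarily highly connected maps from good functors is good. In particular, a geometric realization of good functors is good.

Put $\kappa=\tau_{\geq1}\KK$ and $Y_j=\Omega^\infty\Sigma^j\kappa$. By (K1) and Lemma \ref{bar}, with $n$ arbitrarily large, $\FF_p\otimes\Sigma^\infty_+Y_0^r$ is good for all $r\geq0$. The space $Y_{j+1}^r$ is the realization of the bar construction $q\mapsto Y_j^{rq}$. By induction, $\FF_p\otimes\Sigma^\infty_+Y_j^r$ is good for all $j$ and $r$. Hence so is $\FF_p\otimes\Sigma^{-j}\Sigma^\infty Y_j$. The connectivity of $\Sigma^{-j}\Sigma^\infty Y_j\to\kappa$ tends to infinity with $j$, by the Freudenthal theorem. Thus $\FF_p\otimes\kappa$ is good.

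Let $Q$ be the cofiber of $\Lambda(\kappa)\to\prod_i\kappa(\tilde k_i)$. It is connective, and $\FF_p\otimes Q=0$ by \eqref{tensor} and its analogue for products. The lowest nonzero homotopy group of $Q/p$ would be killed by $p^2$ and divisible by $p$, so $Q/p=0$. Therefore $\kappa/p$ is good. Since $\pi_0\KK=\ZZ$ is constant, $\KK/p$ is good.
\end{proof}

\section{Descent: proof of Proposition \ref{key}}\label{descsec}

In characteristic $p$ we have $\cd_pk\leq1$. Then $H^1(\Gamma,\Pb_d)$ is a quotient of the direct sum of the groups $H^1(\Gamma,O_K)=H^1(K,\FF_p)$, for $K\in\mcL_d$. Each class in one of these dies in a member of $\mcL_{dp^d}$. This proves the proposition with $k_0=\FF$.

From now on we use the notation of Section \ref{Ksec}. Call a spectrum \emph{$p$-finite} if the sum of its homotopy groups is a finite $p$-group. Such a spectrum is a finite extension of shifts of $\FF_p$, and it has finitely many cells in each dimension. An example is
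\[
E=\tau_{\leq D}(ku/p).
\]

We first choose $k_0$. Let $E'\to ku/p\simeq\KK(F_0)/p$ be a map from a finite spectrum which is an equivalence on $D$-truncations. As $K$-theory commutes with filtered colimits, this map factors through $\KK(k_0)/p$ for a finite Galois subextension $k_0$ of $F_0/\FF(\mu_p)$. We enlarge $k_0$ to contain $\sqrt{-1}$ if $p=2$. Over any $k\supseteq k_0$, the sheaf $\mcF$ of (K4) has stalk $ku/p$, and its homotopy sheaves are $\FF_p$ in even nonnegative degrees and zero otherwise. The map from $E'$ identifies $\tau_{\leq D}\mcF$ with the constant sheaf $E$.

Fix a sequence of fields $k_i\supseteq k_0$ with $\cd_pk_i\leq D$, and let $\Gamma_i$ be their absolute Galois groups. For a $p$-finite spectrum $M$, regarded as a constant sheaf, put
\[
h^a(M)=\pi_{-a}\Lambda(\HH(-,M)).
\]
By Shapiro's lemma, the colimit of $\HH(K,\FF_p)$ over $\mcL_d$ is the hypercohomology of $\Gamma$ with coefficients in $P_d$. In the hypercohomology spectral sequence, at most $D+1$ terms contribute to a given degree, and those involving $H_q(P_d)$ with $q\geq1$ are null by Lemma \ref{boolean}. Hence
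\begin{equation}\label{hformula}
h^a(\FF_p)=\colim_d\prod_iH^a(\Gamma_i,\Pb_d).
\end{equation}
In particular $h^a(\FF_p)=0$ for $a<0$. What we must prove is that $h^1(\FF_p)=0$.

\begin{lemma}\label{Evanish}
We have $h^1(E)=h^2(E)=0$.
\end{lemma}

\begin{proof}
Put $T^j(K)=\lim_n\HH(K,\tau_{\leq n}\tau_{\geq j}\mcF)$. This spectrum is $(j-D)$-connective, and $T^0/T^{D+1}=\HH(-,E)$. So it is enough to show that $\pi_q\Lambda(T^0)=0$ for $q\in\{-1,-2\}$.

By Adams \cite{Adams}, for some even $w>0$ there is a map $v\colon\Sigma^w\Sph/p\to\Sph/p$ inducing an isomorphism in periodic complex $K$-theory. It acts compatibly on $\KK/p$, on $\mcF$ and on $T^0$. Looking at stalks, we see that $v^N$ identifies $\Sigma^{Nw}\mcF$ with $\tau_{\geq Nw}\mcF$. It therefore identifies $\Sigma^{Nw}T^0$ with $T^{Nw}$.

Let $z\in\pi_q\Lambda(T^0)$. By (K4) and \eqref{skeleta}, the cofiber of $\Lambda(\KK/p)\to\Lambda(T^0)$ is a colimit over $d$ of spectra that are bounded above and carry compatible actions of $v$. Each of its homotopy classes is thus killed by a power of $v$. So for some $N\geq 1$, the class $v^Nz$ is the image of some $z'\in\pi_{q+Nw}\Lambda(\KK/p)$. Passing to stalks gives maps
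\[
\Lambda(\KK/p)\longrightarrow\Lambda(T^0)\longrightarrow\prod_i\KK(k_i^s)/p,
\]
whose composite is an equivalence by Proposition \ref{Kbounded} and (K2). The image of $z$ in the last term is zero because $q<0$. Hence $z'=0$, and so $v^Nz=0$.

On the other hand, $v^N$ is the composite
\[
\pi_q\Lambda(T^0)\cong\pi_{q+Nw}\Lambda(T^{Nw})\longrightarrow\pi_{q+Nw}\Lambda(T^0),
\]
whose kernel is a quotient of $\pi_{q+Nw+1}\Lambda(T^0/T^{Nw})$. The functor $T^0/T^{Nw}$ is an iterated extension of the functors $\Sigma^{2j}\HH(-,\FF_p)$ with $0\leq 2j\leq Nw-2$. By \eqref{hformula}, the homotopy of $\Lambda(T^0/T^{Nw})$ vanishes above degree $Nw-2$. Since $q\geq-2$, the kernel is zero, and $z=0$.
\end{proof}

To pass from $E$ to $\FF_p$ we must control the differentials of an Atiyah--Hirzebruch spectral sequence. We do this by showing that $h^*$ is the cohomology of a space. For a profinite set $Z=\lim Z_\alpha$ and a spectrum $M$, write $C(Z,M)=\colim M^{Z_\alpha}$. For a simplicial profinite set $X$ and a $p$-finite $M$, write $M^a(X)=\pi_{-a}\Tot C(X_\bullet,M)$. When $M$ is a finite abelian $p$-group, this is the continuous cohomology $H^a(X,M)$.

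\begin{lemma}\label{space}
There is a simplicial profinite set $X$ with isomorphisms $h^a(M)\cong M^a(X)$, natural in the $p$-finite spectrum $M$.
\end{lemma}

\begin{proof}
The sets $\Gamma^q\times\Gal(K/k)$ form the nerve of the action of $\Gamma$ on $\Gal(K/k)$. So for any spectrum $M$ we have a cosimplicial spectrum
\[
A^q(M)=\Lambda\big(K\mapsto C(\Gamma^q\times\Gal(K/k),M)\big).
\]
For $p$-finite $M$, the totalization of $C(\Gamma^\bullet\times\Gal(K/k),M)$ is $\HH(K,M)$. We get a natural map
\begin{equation}\label{totmap}
\Lambda(\HH(-,M))\longrightarrow\Tot A^\bullet(M).
\end{equation}
By Lemma \ref{boolean}, $A^q(\FF_p)$ is concentrated in degree zero, where it equals
\[
R^q=\colim_d\prod_iC(\Gamma_i^q,\Pb_d).
\]
So \eqref{hformula} says that \eqref{totmap} is an equivalence for $M=\FF_p$. By exactness it is one for all $p$-finite $M$. The product from the proof of Lemma \ref{boolean} makes $R^\bullet$ a cosimplicial $\FF_p$-algebra satisfying $x^p=x$. By Stone duality, $R^\bullet=C(X_\bullet,\FF_p)$ for a simplicial profinite set $X$.

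The same product makes $A^\bullet(\Sph)$ a cosimplicial connective $\mathbb{E}_\infty$-ring. In detail, the pairs $(K,d)$ with $K\in\mcL_d$ form a symmetric monoidal poset under $(K,d)(K',d')=(KK',dd')$. On this poset $C(\Gamma^\bullet\times\Gal(K/k),\Sph)$ is a lax symmetric monoidal functor. Its left Kan extension along $(K,d)\mapsto d$ is the colimit over $\mcL_d$. This Kan extension, the product over $i$, and the colimit over $d$ all preserve lax symmetric monoidal structures \cite[\S2.2.6]{HA}. By \eqref{tensor} we have $A^q(M)=A^q(\Sph)\otimes M$ for $p$-finite $M$.

Let $\widehat A^q$ be the $p$-completion of $A^q(\Sph)$. Then $\pi_0(\widehat A^q)/p=R^q$. The ring $\pi_0\widehat A^q$ is derived $p$-complete, hence henselian along $p$, so the idempotents of $R^q$ lift to it uniquely. This gives ring maps $C(X_q,\ZZ)\to\pi_0\widehat A^q$, compatible with the cosimplicial structure. Now $C(X_q,\Sph)$ is a filtered colimit of \'etale $\Sph$-algebras. Therefore the space of $\mathbb{E}_\infty$-maps from it to any $\mathbb{E}_\infty$-ring $A$ is the discrete set $\Hom(C(X_q,\ZZ),\pi_0A)$ \cite[\S7.5]{HA}. We obtain a map of cosimplicial rings $C(X_\bullet,\Sph)\to\widehat A^\bullet$. After tensoring with $\FF_p$ it is the identity of $R^\bullet$. It is thus an equivalence after tensoring with any $p$-finite $M$, and gives $C(X_\bullet,M)\simeq A^\bullet(M)$. Together with \eqref{totmap}, this proves the lemma.
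\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{Evanish} and \ref{space}, a class in $H^1(X,\FF_p)$ or $H^2(X,\FF_p)$ is zero if it lifts along the truncation map $E\to\FF_p$. Let $x\in H^1(X,\FF_p)$.

We show by induction that $x$ lifts to a class $x_b\in H^1(X,\ZZ/p^b)$ for every $b$. A cocycle representing $x_b$ is a continuous simplicial map $X\to B(\ZZ/p^b)$. The obstruction to lifting $x_b$ is the pullback of the class in $H^2(B(\ZZ/p^b),\FF_p)$ of the extension $\ZZ/p^{b+1}$. That class is the reduction of the first Chern class of a character. It lifts to $ku$, hence to $E$, so its pullback to $X$ vanishes.

The maps $S^1=B\ZZ\to B(\ZZ/p^b)$ induce an isomorphism $\colim_bM^*(B(\ZZ/p^b))\to M^*(S^1)$ for $M=\FF_p$, and hence for $M=E$. The generator of $H^1(S^1,\FF_p)$ lifts to $E^1(S^1)$. So for large $b$ the tautological class in $H^1(B(\ZZ/p^b),\FF_p)$ lifts to $E$. Its pullback along $x_b$ is $x$, and therefore $x=0$.

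Thus $h^1(\FF_p)=0$ for every sequence $k_i$. By \eqref{hformula}, the system $H^1(\Gamma,\Pb_d)$ is null.
\end{proof}

\section{Arbitrary fields: proof of Theorem \ref{unip}(b)}\label{arbsec}

We now make no assumption on cohomological dimension, and use the motivic filtration in place of (K4). Let $\mcC$ be the class of $p$-groups, and consider all fields containing $\FF(\mu_p)$. Put $\Phi=\HH(-,\FF_p)$ and $\Phi_j=\tau_{\geq-j}\Phi$, so that $\gr^j=\Sigma^{2j}\Phi_j$.

\begin{lemma}\label{motivic}
For $1\leq j\leq p-1$, we have $\pi_{-1}\Lambda(\Phi_j)=0$ for every sequence of fields.
\end{lemma}

\begin{proof}
The filtration $\Lambda(\Fil^j)$ gives a spectral sequence starting from the groups $\pi_q\Lambda(\gr^j)$ and converging to $\pi_q\Lambda(\KK/p)$, because $\Lambda(\Fil^j)$ is $j$-connective. Its differentials go from $(q,j)$ to $(q-1,j')$ with $j'>j$. They commute with $\psi^r$. Taking $r$ to be a primitive root modulo $p$, we see that they vanish unless $j'\equiv j\pmod{p-1}$.

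The group in question is the term at $(2j-1,j)$. A nonzero differential leaving it would land at $(2j-2,j')$ with $j'\geq j+p-1\geq2j$, where the term vanishes by connectivity. One arriving at it would have to come from $(2j,0)$, where the term vanishes because $\gr^0=\FF_p$ is constant. So the group is a subquotient of $\pi_{2j-1}\Lambda(\KK/p)$, which is zero by Proposition \ref{Kbounded} and (K2).
\end{proof}

Let $P_d^j$ be the part of $P_d$ in degrees at most $j$. Its first hypercohomology group is $H^1(\Gamma,P_d^j)=\pi_{-1}\sk_d^j\Phi$.

\begin{lemma}\label{skel}
Let $1\leq j\leq p-1$. For every $d$ there is a bounded $d'$ such that $H^1(\Gamma,P_d^{j-1})\to H^1(\Gamma,P_{d'}^j)$ is zero.
\end{lemma}

\begin{proof}
The homotopy of $\Phi/\Phi_j$ lies in degrees at most $-j-1$. By \eqref{skeleta}, that of $\sk_d^{j-1}(\Phi/\Phi_j)$ lies in degrees at most $-2$. So every class in $\pi_{-1}\sk_d^{j-1}\Phi$ comes from $\pi_{-1}\sk_d^{j-1}\Phi_j$. By Lemma \ref{motivic}, this lift dies in $\pi_{-1}\colim_{\mcL_{d'}}\Phi_j$ for a bounded $d'$. As $\Phi_j$ is $(-j)$-connective, \eqref{skeleta} shows that $\pi_{-1}\sk_{d'}^j\Phi_j$ injects into the latter group. Hence the lift dies in $\pi_{-1}\sk_{d'}^j\Phi_j$, and the original class dies in $\pi_{-1}\sk_{d'}^j\Phi$.
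\end{proof}

\begin{proof}[Proof of Theorem \ref{unip}, case \textup{(b)}]
Let $A$ be a finite $\FF_p[[G]]$-module with $I^{j+1}A=0$, where $0\leq j\leq p-1$, and let $\lambda$ be a linear form on $A$. We claim that for a bounded $d$ there is a morphism $f\colon A\to P_d^j$, in the derived category of discrete $\Gamma$-modules, such that the induced map $A\to\Pb_d$ followed by $\epsilon$ is $\lambda$.

For $j=0$ the module is trivial, and we use $\lambda\colon A\to\FF_p=O_k$. For $j\geq1$, induction gives $f'\colon IA\to P_d^{j-1}$ for the restriction of $\lambda$. The obstruction to extending $f'$ to $A$ lies in a direct sum of copies of $H^1(\Gamma,P_d^{j-1})$, because $A/IA$ is a trivial module. By Lemma \ref{skel}, $f'$ extends to $A\to P_{d'}^j$. The resulting form differs from $\lambda$ by a form on $A/IA$, and we correct this by the case $j=0$. This proves the claim.

As in Corollary \ref{modules}, it follows that $k\langle d\rangle$ splits $A$. Thus for $n\leq p$ an element of $G$ that fixes $k\langle d\rangle$ lies in $G_{(n)}$. The group of each member of $\mcL_d$ embeds in $U_d$, so we may take $N=d$.
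\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{BZ} E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\mathbb{Q}$}, Rend. Lincei (9) Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem{Checcoli} S. Checcoli, \emph{Fields of algebraic numbers with bounded local degrees and their properties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2223--2240.

\bibitem{CZ} S. Checcoli and U. Zannier, \emph{On fields of algebraic numbers with bounded local degrees}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 11--14.

\bibitem{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

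\bibitem{Efrat} I. Efrat, \emph{The Zassenhaus filtration, Massey products, and representations of profinite groups}, Adv. Math. \textbf{263} (2014), 389--411.

\bibitem{EM1} I. Efrat and J. Min\'a\v{c}, \emph{On the descending central sequence of absolute Galois groups}, Amer. J. Math. \textbf{133} (2011), 1503--1532.

\bibitem{EM2} I. Efrat and J. Min\'a\v{c}, \emph{Galois groups and cohomological functors}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2697--2720.

\bibitem{ElM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem{GG} I. Gal and R. Grizzard, \emph{On the compositum of all degree $d$ extensions of a number field}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 655--672; arXiv:1210.4217.

\bibitem{Kala} S. Kala, \emph{On the Northcott property for infinite nonabelian extensions}, arXiv:2612.42887.

\bibitem{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980), 269--295.

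\bibitem{Levine} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008), 217--267.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MS} J. Min\'a\v{c} and M. Spira, \emph{Witt rings and Galois groups}, Ann. of Math. (2) \textbf{144} (1996), 35--60.

\bibitem{MT} J. Min\'a\v{c} and N.~D. T\^an, \emph{The kernel unipotent conjecture and the vanishing of Massey products for odd rigid fields}, Adv. Math. \textbf{273} (2015), 242--270.

\bibitem{RO} A. Rosenschon and P.~A. {\O}stv{\ae}r, \emph{Descent for $K$-theories}, J. Pure Appl. Algebra \textbf{206} (2006), 141--152.

\bibitem{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Sus1} A. Suslin, \emph{On the $K$-theory of algebraically closed fields}, Invent. Math. \textbf{73} (1983), 241--245.

\bibitem{Sus2} A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

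\bibitem{Voe} V. Voevodsky, \emph{On motivic cohomology with $\mathbf{Z}/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem{Weibel} C. Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
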